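\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Cov}{Cov}

\title{Limit Theorems for Differentiable Metropolis--Hastings\\ via Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

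\begin{abstract}
Why does differentiating the accept/reject steps of a sampler produce the gradient of a stationary expectation?
We show that detailed balance makes the expected terms of the differentiable Metropolis--Hastings estimator telescope to the covariance between the score and the performance function.
This leads to short proofs of the strong consistency and central limit theorems of Arya, Schauer and Seyer.
The coupling that defines the estimator also supplies ergodicity and handles arbitrary starting states, so perturbation analysis, Harris recurrence and limit theorems for stopping functionals are not needed.
We take two hypotheses in the integrated or uniform form on which the original argument relies, and show by example that consistency fails under their pointwise wording.
We also compute the exact finite-horizon bias, which is in general not zero.
\end{abstract}

\section{Introduction}

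A Metropolis--Hastings (MH) chain with target $\pi_\theta\propto g_\theta$ gives access to $\pi_\theta f$ through the averages $\frac1N\sum_{n<N}f(X_n)$.
Sensitivity analysis and stochastic optimization also call for
\begin{equation}\label{eq:goal}
  \frac{\partial}{\partial\theta}\,\pi_\theta f\,\Big|_{\theta=\theta_0}.
\end{equation}
The differentiable MH (DMH) estimator \cite{A23,ASS} obtains this from a single run.
At each transition it starts an alternative chain that makes the opposite accept/reject decision.
It follows the alternative until it rejoins the main chain, and weights the accumulated difference in $f$ by the derivative of the acceptance probability.

The main results of Arya, Schauer and Seyer \cite[Theorems~10 and~11]{ASS} are that this estimator is strongly consistent and asymptotically normal.
Their proof passes irreducibility and Harris recurrence to an augmented chain, the latter by a splitting construction.
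It bounds the estimator using results on second moments of stopped sums, and identifies its mean through a limit of perturbed trajectories.
It then invokes Maker's ergodic theorem and the central limit theorem for stopping functionals of \cite{BP}, with a further covariance computation for the finite horizon.

In this paper we give a simpler proof, in which the parameter of the chain is never perturbed.
Write $K$ for the MH kernel and $s=\partial_\theta\log g_\theta$, both at $\theta_0$.
By detailed balance, an alternative that is $k$ steps old contributes on average
\[
  \langle s,\,K^{k-1}f-K^kf\rangle_{L^2(\pi_{\theta_0})}.
\]
The sum over $k$ is $\Cov_{\pi_{\theta_0}}(s,f)$, which is the classical score formula for \eqref{eq:goal}.
A linear recursion shows that the contributions are absolutely summable, so Birkhoff's theorem gives consistency in stationarity.
A single mixing estimate gives a martingale decomposition, and with it the central limit theorem.
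Coupling the sampler to a stationary copy changes the unnormalized estimator by a bounded amount, which extends both theorems to every starting state.

Some statements of \cite{ASS} need correction, and we say which in Sections~\ref{sec:dmh} and~\ref{sec:main}.
The supporting counterexamples are in Appendix~\ref{app:examples} and play no part in the proofs.

\subsection{Related work on Markov chain gradient estimation}

The estimator, the augmented chain and the view of the estimator as a functional of the tail of that chain all come from \cite{A23,ASS}.
We know of no other proof of the two theorems, and we use no result of those papers.

Derivatives of stationary expectations are commonly represented by applying the derivative of the kernel to a solution of the Poisson equation \cite{Sch,RG}.
Our telescoping identity is an instance of the underlying relation $\pi'(I-K)=\pi K'$, verified directly by the usual symmetrization of a Dirichlet form.
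Derivatives of Hastings kernels with respect to their target are studied in \cite{CJ}.

Douc, Jacob, Lee and Vats \cite{DJLV} show that summed differences of coupled chains estimate solutions of the Poisson equation, and prove limit theorems for ergodic averages of such sums.
Their coupled pairs are conditionally independent given the main chain, whereas all DMH alternatives share the future of the main chain.
Wang and Rhee \cite{WR} combine such sums with the representation in \cite{RG} to build different, unbiased gradient estimators, assuming geometric tails for the meeting times.

The remaining techniques are also borrowed.
The drift recursion is a weighted form of the comparison theorem \cite[Theorem~14.2.2]{MT}, applied to the square root of the drift function as in \cite{ASS}.
The truncation in the consistency proof is the standard argument for Maker's theorem \cite{Maker}.
The martingale decomposition is Gordin's \cite{Gordin}.
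Splitting a functional according to the size of its stopping time follows Ben Alaya and Pag\`es \cite{BP}.

\subsection{Notation}

The state space $\X$ is Polish with reference measure $\mu_0$, and $\theta_0$ is an interior point of a compact interval $\Theta$.
The unnormalized densities $g_\theta$ are positive, and $\pi_\theta$ denotes both the target and its density.
We omit the subscript $\theta$ when $\theta=\theta_0$.
Put
\[
  s=\partial_\theta\log g_\theta\big|_{\theta=\theta_0},\qquad
  \ell_\theta=\partial_\theta\log\pi_\theta,\qquad
  \Delta\phi(x,y)=\phi(y)-\phi(x),
\]
so that $s-\ell$ is constant.
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\pi)$, and $\|\cdot\|_p$ for the $L^p$ norm under $\pi$ or under the stationary law of the chain.
Total variation distance takes values in $[0,1]$.

\section{Differentiable Metropolis--Hastings estimator}\label{sec:dmh}

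Let $q(y\mid x)$ be a proposal density that does not depend on $\theta$, and set
\[
  r_\theta(x,y)=\frac{g_\theta(y)\,q(x\mid y)}{g_\theta(x)\,q(y\mid x)},\qquad
  \alpha_\theta(y\mid x)=r_\theta(x,y)\wedge1 .
\]
The MH kernel at $\theta_0$ is denoted by $K$.
Wherever the derivative of $\alpha_\theta(y\mid x)$ at $\theta_0$ exists, it equals
\begin{equation}\label{eq:alphadot}
  \dot\alpha(x,y)=\chi(x,y)\,\alpha(y\mid x)\,\Delta s(x,y),\qquad
  \chi=\one_{\{r<1\}}+\tfrac12\one_{\{r=1\}} .
\end{equation}
At the remaining points, where $r=1$ and $\Delta s\neq0$, this is the symmetric derivative, and we adopt it as the definition.
For impossible proposals, $q(y\mid x)=0$, we put $\alpha=1$ and $\dot\alpha=0$.

A coupling of the proposals is described by a measurable map $\tilde q$ and an independent latent variable $\epsilon$.
If $x^\circ\sim q(\cdot\mid x)$, then $\tilde q(\epsilon,x,x^\circ,y)\sim q(\cdot\mid y)$.
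A \emph{coupled pair} consists of two MH chains that propose in this way and use a common uniform variable to accept or reject.
Given the past of the pair, each component moves according to $K$.

\begin{construction}[DMH estimator]
Given $X_n$, draw independently a proposal $X_n^\circ\sim q(\cdot\mid X_n)$, a uniform variable $U_n$ on $[0,1]$, and an i.i.d.\ sequence $\epsilon_n=(\epsilon_{n,k})_{k\ge1}$ of latent variables.
Set
\[
  (X_{n+1},\,Y_{n,1},\,W_n)=
  \begin{cases}
    (X_n^\circ,\;X_n,\;-\dot\alpha(X_n,X_n^\circ)) & \text{if } U_n\le\alpha(X_n^\circ\mid X_n),\\
    (X_n,\;X_n^\circ,\;+\dot\alpha(X_n,X_n^\circ)) & \text{otherwise.}
  \end{cases}
\]
For $k\ge1$, the alternative $Y_{n,k}$ proposes $\tilde q(\epsilon_{n+k,k},X_{n+k},X^\circ_{n+k},Y_{n,k})$ and decides using $U_{n+k}$, which gives $Y_{n,k+1}$.
Thus $(X_{n+k},Y_{n,k})_{k\ge1}$ is a coupled pair.
The estimator is $S_N/N$, where
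\[
  S_N=\sum_{n=0}^{N-1}\sum_{k=1}^{N-n-1}d_{n,k},\qquad
  d_{n,k}=W_n\,[f(Y_{n,k})-f(X_{n+k})].
\]
\end{construction}

\begin{remark}
We index a latent variable by the time at which it is used, while \cite{ASS} indexes it by the time at which its alternative was born.
The estimator has the same law either way, for any initial $(X_0,X_0^\circ,U_0)$.
The choice matters only if $\epsilon_0$ is also fixed as part of the starting state.
With the indexing of \cite{ASS}, this would freeze all the latent randomness of the first alternative, and consistency could fail (Example~\ref{ex:frozen}).
\end{remark}

\section{Main results}\label{sec:main}

Our hypotheses concern the target, the performance function and the coupling.
Let $\tau_{x,y}$ be the meeting time of a coupled pair that is at $(x,y)$ at time $1$, and let $\tau_n=\inf\{k\ge1:Y_{n,k}=X_{n+k}\}$.
Unless a starting state is specified, $\P$ and $\E$ refer to $X_0\sim\pi$.

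\begin{assumption}\label{a:target}
The maps $\theta\mapsto g_\theta(x)$ are continuously differentiable, and $\Lambda=\sup_{\theta\in\Theta}|\ell_\theta|$ belongs to $L^2(\pi)$.
\end{assumption}

\begin{assumption}\label{a:f}
Either (a) $f$ is bounded, or (b) there is $V:\X\to[1,\infty]$ with
\[
  \pi V<\infty,\qquad KV\le\lambda V+b,\qquad |f|^{2+\gamma}\le CV
\]
for some $\lambda\in[0,1)$, $\gamma>0$ and $b,C<\infty$.
\end{assumption}

\begin{assumption}\label{a:coupling}
\begin{enumerate}[label=(\roman*),nosep]
\item The coupling is faithful: chains in the same state make the same proposal.
\item $\tau_{x,y}<\infty$ a.s.\ for all $x,y\in\X$.
\item $\E\tau_0^2<\infty$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a:uniform}
If $f$ is unbounded, then $\pi_\theta(\ell_\theta^2)$ and $\pi_\theta|f|^{2+\gamma}$ are bounded for $\theta$ near $\theta_0$.
\end{assumption}

Assumptions~\ref{a:target}--\ref{a:coupling} correspond to Assumptions~2--4 of \cite{ASS}.
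The irreducibility assumption of that paper and its condition $\pi qV<\infty$ are not needed.
In two places we ask for more than its wording does.
\begin{itemize}
\item Assumption~4 of \cite{ASS} asks that $\E\tau_{x,y}^2<\infty$ for each pair $x,y$.
The proofs of Proposition~8 and Theorem~11 there use the stationary moment $\E\tau_0^2$, which is our condition (iii).
Under the pointwise condition alone, the estimator can diverge (Example~\ref{ex:meeting}).
\item The moment conditions of \cite{ASS} are worded for each $\theta$ separately, but the proof of Theorem~9 there uses moment and drift bounds that are uniform in $\theta$.
Assumption~\ref{a:uniform} is our form of this uniformity.
It is empty for bounded $f$ and enters only in Lemma~\ref{l:score}.
Without it, the estimator can converge to something other than \eqref{eq:goal} (Example~\ref{ex:score}).
\end{itemize}

\subsection{Augmented chain}\label{sec:aug}

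The augmented chain is $Z_n=(X_n,X_n^\circ,U_n,\epsilon_n)$, and a \emph{starting state} is any value of $Z_0$.
The chain is stationary under $\P$.
Put
\[
  \F_j=\sigma(Z_0,\dots,Z_{j-1}),\qquad
  \G_j=\sigma(Z_j,Z_{j+1},\dots),\qquad
  \beta_k=\int\|K^k(x,\cdot)-\pi\|_{\TV}\,\pi(dx).
\]
For $j\ge1$, both $X_j$ and $Y_{0,j}$ are $\F_j$-measurable.
We need two facts about this chain, which are proved in Appendix~\ref{app:aug}.

\begin{proposition}[Mixing]\label{p:mixing}
Under Assumption~\ref{a:coupling}(i)--(ii) we have $\beta_k\to0$, and
\begin{equation}\label{eq:mixing}
  |\P(A\cap B)-\P(A)\P(B)|\le\beta_k\qquad(A\in\F_j,\ B\in\G_{j+k},\ j\ge1).
\end{equation}
In particular $(Z_n)$ is mixing, and hence ergodic.
If the augmented chain is geometrically ergodic, then $\beta_k$ decays geometrically.
\end{proposition}

\begin{proposition}[Forgetting the start]\label{p:start}
Under Assumption~\ref{a:coupling}(i)--(ii), the sums $(S_N)$ from any starting state can be constructed together with a stationary version $(S_N')$ so that $\sup_N|S_{N+1}-S_N'|<\infty$ a.s.
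\end{proposition}

\subsection{Tail functional}\label{sec:tail}

Let $T$ be the shift on paths of $(Z_n)$, so that $d_{n,k}=d_{0,k}\circ T^n$.
The total contribution of the first alternative is
\[
  h=\sum_{k\ge1}d_{0,k}=\sum_{1\le k<\tau_0}d_{0,k}.
\]
The next three lemmas show that $h$ is integrable and that its mean is \eqref{eq:goal}.
Their proofs are in Appendix~\ref{app:tail}.

\begin{lemma}[Summability]\label{l:sum}
Under Assumptions~\ref{a:target}--\ref{a:coupling}, $\sum_{k\ge1}\E|d_{0,k}|<\infty$.
\end{lemma}

\begin{lemma}[Telescoping]\label{l:mean}
Under Assumptions~\ref{a:target}--\ref{a:coupling},
\[
  \E d_{0,k}=\langle s,K^{k-1}f-K^kf\rangle\quad(k\ge1),\qquad \E h=\Cov_\pi(s,f).
\]
\end{lemma}

\begin{lemma}[Score formula]\label{l:score}
Under Assumptions~\ref{a:target}, \ref{a:f} and~\ref{a:uniform}, the derivative \eqref{eq:goal} exists and equals $\Cov_\pi(s,f)$.
\end{lemma}

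\subsection{Limit theorems}\label{sec:limit}

We state the mean of the estimator first, then the two limit theorems.
The proofs are in Appendix~\ref{app:limit}.

\begin{theorem}[Bias in stationarity]\label{t:bias}
Under Assumptions~\ref{a:target}--\ref{a:coupling},
\[
  \E\frac{S_N}N=\Cov_\pi(s,f)-\frac1N\sum_{j=0}^{N-1}\Cov\big(s(X_0),f(X_j)\big).
\]
\end{theorem}

Theorem~9 of \cite{ASS} asserts unbiasedness for every $N$, which cannot hold in general because $S_1=0$.
The last term above is the missing correction, and it vanishes as $N\to\infty$.

\begin{theorem}[Strong consistency]\label{t:lln}
Under Assumptions~\ref{a:target}--\ref{a:uniform}, for every starting state,
\[
  \frac{S_N}N\longrightarrow\frac{\partial}{\partial\theta}\pi_\theta f\Big|_{\theta=\theta_0}\qquad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[Central limit theorem]\label{t:clt}
Suppose that Assumptions~\ref{a:target}--\ref{a:uniform} hold, that the augmented chain is geometrically ergodic, and that $h\in L^p(\P)$ for some $p\in(2,\infty)$.
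Then there is $\sigma\ge0$ such that, for every starting state,
\[
  \sqrt N\left(\frac{S_N}N-\frac{\partial}{\partial\theta}\pi_\theta f\Big|_{\theta=\theta_0}\right)\xrightarrow{\ \mathcal D\ }\mathsf N(0,\sigma^2).
\]
\end{theorem}

Theorem~11 of \cite{ASS} also requires the partial sums of the series defining $h$ to be dominated and convergent in $L^p$.
Here $h\in L^p$ is enough.

\section{Extensions}

The proofs give slightly more than is stated.
Without Assumption~\ref{a:uniform}, both limit theorems hold with $\Cov_\pi(s,f)$ in place of the derivative.
In Theorem~\ref{t:lln}, the condition $\E\tau_0^2<\infty$ can be weakened to $\E[|W_0|\tau_0]<\infty$.
In Theorem~\ref{t:clt}, geometric ergodicity can be weakened to $\sum_j\beta_j^{1/2-1/p}<\infty$.

\appendix

\section{Proofs of Section~\ref{sec:aug}}\label{app:aug}

We use one standard property of geometric ergodicity \cite{NT}.
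If a kernel $P$ on a Polish space, with invariant law $\nu$, is geometrically ergodic, then $\int\|P^k(z,\cdot)-\nu\|_{\TV}\,\nu(dz)$ decays geometrically in $k$.

\begin{proof}[Proof of Proposition~\ref{p:mixing}]
A coupled pair stays together after meeting.
The coupling inequality and dominated convergence therefore give
\[
  \beta_k\le\iint\P(\tau_{x,y}>k+1)\,\pi(dx)\,\pi(dy)\longrightarrow0 .
\]
Given $\F_j$, the sequence $(Z_{j+k},Z_{j+k+1},\dots)$ is the augmented chain whose initial MH state has law $K^k(X_j,\cdot)$.
Hence $|\P(B\mid\F_j)-\P(B)|\le\|K^k(X_j,\cdot)-\pi\|_{\TV}$, and integrating over $A$ gives \eqref{eq:mixing}.

Finally, let $P$ and $\nu$ be the kernel and invariant law of $(Z_n)$.
Since $X_k$ is a coordinate of $Z_k$, convexity gives $\beta_k\le\int\|P^k(z,\cdot)-\nu\|_{\TV}\,\nu(dz)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:start}]
Draw $X_1'\sim\pi$ independently, and run $(X_n,X_n')_{n\ge1}$ as a coupled pair, using the uniforms $U_n$ and a separate supply of latent variables.
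Then $Z_n'=(X_n',X_n'^\circ,U_n,\epsilon_n)$, $n\ge1$, is a stationary augmented chain.
Let $d'_{n,k}$ be its terms, and let $S_N'$ be their sum over $n,k\ge1$ with $n+k\le N$.

The pair meets at an a.s.\ finite time $\rho$.
For $n\ge\rho$ we have $Z_n=Z_n'$, and so $d_{n,k}=d'_{n,k}$.
In each of the two systems only finitely many alternatives are born before $\rho$.
Each of them recouples a.s., and so has finitely many nonzero terms.
The absolute values of these terms have a finite sum, which bounds $|S_{N+1}-S_N'|$ for all $N$.
\end{proof}

\section{Proofs of Section~\ref{sec:tail}}\label{app:tail}

The measure of accepted moves,
\[
  \omega(dx,dy)=\pi(dx)\,q(dy\mid x)\,\alpha(y\mid x),
\]
has density $\pi(x)q(y\mid x)\wedge\pi(y)q(x\mid y)$.
It is therefore symmetric, and both of its marginals are at most $\pi$.
Assumptions~\ref{a:target} and~\ref{a:f} give $s,f\in L^2(\pi)$.

\begin{proof}[Proof of Lemma~\ref{l:sum}]
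There is $v\in L^2(\pi)$ with $|f|\le v$ and $Kv\le\kappa v+c$, where $\kappa<1$ and $c<\infty$.
In case (a), take a constant.
In case (b), take a multiple of $\sqrt V$, since $K\sqrt V\le\sqrt{KV}\le\sqrt\lambda\sqrt V+\sqrt b$.
Then
\[
  \E|d_{0,k}|\le u_k:=\E\big[|W_0|\,(v(X_k)+v(Y_{0,k}))\,\one_{\{\tau_0>k\}}\big].
\]
We have $|W_0|\le\alpha(X_0^\circ\mid X_0)\,|\Delta s(X_0,X_0^\circ)|$ and $\{X_1,Y_{0,1}\}=\{X_0,X_0^\circ\}$.
Hence
\[
  \E W_0^2\le\int(\Delta s)^2\,d\omega\le4\|s\|_2^2,\qquad
  u_1\le\int|\Delta s|\,(v(x)+v(y))\,d\omega\le4\|s\|_2\|v\|_2 .
\]
Bounding $\one_{\{\tau_0>k+1\}}$ by $\one_{\{\tau_0>k\}}$ and conditioning on $\F_k$ gives
\[
  u_{k+1}\le\kappa u_k+2c\,\E\big[|W_0|\one_{\{\tau_0>k\}}\big].
\]
Iterating and summing, $\sum_ku_k\le(u_1+2c\,\E[|W_0|\tau_0])/(1-\kappa)$.
This is finite by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mean}]
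Put $\phi=K^{k-1}f\in L^2(\pi)$.
Both components of the coupled pair move according to $K$, so
\[
  \E[d_{0,k}\mid Z_0]=W_0\,[\phi(Y_{0,1})-\phi(X_1)]=\dot\alpha(X_0,X_0^\circ)\,\Delta\phi(X_0,X_0^\circ),
\]
whether the first proposal is accepted or rejected.
Since $r(x,y)r(y,x)=1$, we have $\chi(x,y)+\chi(y,x)=1$ for $\omega$-a.e.\ $(x,y)$.
Using \eqref{eq:alphadot}, and then the symmetry of $\omega$ twice,
\[
  \E d_{0,k}=\int\chi\,\Delta s\,\Delta\phi\,d\omega
  =\frac12\int\Delta s\,\Delta\phi\,d\omega
  =-\int s(x)\,\Delta\phi(x,y)\,\omega(dx,dy)
  =\langle s,\phi-K\phi\rangle .
\]
It follows that
\begin{equation}\label{eq:telescope}
  \sum_{k=1}^j\E d_{0,k}=\langle s,f-K^jf\rangle=\Cov_\pi(s,f)-\Cov\big(s(X_0),f(X_j)\big).
\end{equation}
As $j\to\infty$, the left side tends to $\E h$ by Lemma~\ref{l:sum}.
The last covariance tends to zero because the chain is mixing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:score}]
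Consider the functions $D_\delta=(\pi_{\theta_0+\delta}-\pi)/|\delta|$.
They converge pointwise to $\pm\ell\pi$ as $\delta\to0^\pm$.
They are bounded below by $-\Lambda\pi$, because $\pi_{\theta_0+\delta}\ge e^{-\Lambda|\delta|}\pi$.
For bounded $\phi\ge0$, Fatou's lemma gives
\[
  \liminf_{\delta\to0^\pm}\int\phi\,D_\delta\,d\mu_0\ge\pm\pi(\ell\phi).
\]
The choice $\phi=1$, with both signs, shows that $\pi(\ell)=0$.
Adding a constant to $\phi$ then changes neither side, so the inequality holds for all bounded $\phi$.
Applying it to $\phi$ and $-\phi$ shows that $\pi_\theta\phi$ has derivative $\pi(\ell\phi)=\Cov_\pi(s,\phi)$ at $\theta_0$.
This settles the case of bounded $f$.

For unbounded $f$, let $f_L=f\one_{\{|f|>L\}}$.
By Assumption~\ref{a:uniform} and the Cauchy--Schwarz inequality, $\pi_t|\ell_tf_L|\le C'L^{-\gamma/2}$ for all $t$ near $\theta_0$.
By Fubini's theorem,
\[
  |\pi_\theta f_L-\pi f_L|=\Big|\int_{\theta_0}^\theta\pi_t(\ell_tf_L)\,dt\Big|\le C'L^{-\gamma/2}\,|\theta-\theta_0| .
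\]
Apply the bounded case to $f-f_L$ and let $L\to\infty$.
\end{proof}

\section{Proofs of Section~\ref{sec:limit}}\label{app:limit}

Besides Birkhoff's ergodic theorem, we use two textbook results.

\emph{Davydov's inequality} \cite[Section~1.2.2]{Doukhan}.
Suppose that $|\P(A\cap B)-\P(A)\P(B)|\le\beta$ for all $A\in\sigma(\xi)$ and $B\in\sigma(\zeta)$.
If $p_1,p_2\in(1,\infty]$ and $1/p_1+1/p_2<1$, then
\[
  |\Cov(\xi,\zeta)|\le8\,\beta^{1-1/p_1-1/p_2}\,\|\xi\|_{p_1}\|\zeta\|_{p_2}.
\]

\emph{The martingale central limit theorem} \cite{Bil,Ibr}, in reversed time.
If the shift $T$ is ergodic, $M\in L^2$ and $\E[M\mid\G_1]=0$, then $N^{-1/2}\sum_{n<N}M\circ T^n$ converges in law to $\mathsf N(0,\E M^2)$.

\begin{proof}[Proof of Theorem~\ref{t:bias}]
Average \eqref{eq:telescope} over $j=0,\dots,N-1$.
\end{proof}

By Proposition~\ref{p:start}, it suffices to prove the two limit theorems in stationarity.
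By Lemmas~\ref{l:mean} and~\ref{l:score}, the derivative in their statements is $\E h$.
Put $H_L=\sum_{k\ge L}|d_{0,k}|$, and note that $H_1$ is integrable and $\E H_L\to0$ by Lemma~\ref{l:sum}.
The effect of the finite horizon is
\begin{equation}\label{eq:remainder}
  R_N=\sum_{n=0}^{N-1}h\circ T^n-S_N,\qquad |R_N|\le\sum_{n=0}^{N-1}H_{N-n}\circ T^n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:lln}]
For fixed $L$ and $N>L$,
\[
  |R_N|\le\sum_{n=0}^{N-1}H_L\circ T^n+\sum_{n=N-L}^{N-1}H_1\circ T^n .
\]
Birkhoff's theorem for $H_L$ and $H_1$ gives $\limsup_N|R_N|/N\le\E H_L$ a.s.
Since $L$ is arbitrary, $R_N/N\to0$ a.s.
Birkhoff's theorem for $h$ now gives $S_N/N\to\E h$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
We first remove the horizon.
The variable $H_j\circ T^n$ vanishes unless $\tau_n>j$.
Outside an event of probability at most $\sum_{j>L}\P(\tau_0>j)$, the bound \eqref{eq:remainder} therefore reduces to its last $L$ terms.
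The law of their sum does not depend on $N$.
As $\E\tau_0<\infty$, the sequence $(R_N)$ is tight.
It remains to prove the central limit theorem for $\sum_{n<N}\xi\circ T^n$, where $\xi=h-\E h$.

Let $p'=p/(p-1)\in(1,2)$ and $A=\{\tau_0>j\}$, where $j\ge1$.
Both $A$ and $h\one_{A^c}$ are $\F_j$-measurable.
Let $F$ be $\G_{2j}$-measurable and centered, with $\|F\|_2\le1$.
By \eqref{eq:mixing} and Davydov's inequality,
\[
  |\E[h\one_{A^c}F]|\le8\beta_j^{1/2-1/p}\|h\|_p,\qquad
  \E\big[\one_A|F|^{p'}\big]\le\P(A)+8\beta_j^{1-p'/2}.
\]
The second bound uses the exponents $\infty$ and $2/p'$.
H\"older's inequality gives $|\E[h\one_AF]|\le\|h\|_p\|\one_AF\|_{p'}$.
Since $1/p'-1/2=1/2-1/p$, taking the supremum over $F$ yields
\begin{equation}\label{eq:key}
  \big\|\E[\xi\mid\G_{2j}]\big\|_2\le\|h\|_p\Big(\P(\tau_0>j)^{1/p'}+16\,\beta_j^{1/2-1/p}\Big).
\end{equation}
The right side is summable in $j$.
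Indeed, $\P(\tau_0>j)\le j^{-2}\E\tau_0^2$ and $2/p'>1$, while $\beta_j$ decays geometrically.

Let $\mathcal L$ be the adjoint of the isometry $\phi\mapsto\phi\circ T$ of $L^2(\P)$.
Then $\mathcal L(\phi\circ T)=\phi$ and $(\mathcal L^k\phi)\circ T^k=\E[\phi\mid\G_k]$.
The norms $\|\mathcal L^k\xi\|_2$ are nonincreasing in $k$, so \eqref{eq:key} shows that $w=\sum_{k\ge1}\mathcal L^k\xi$ converges in $L^2$.
The variable $M=\xi+w-w\circ T$ satisfies $\mathcal LM=\mathcal L\xi+\mathcal Lw-w=0$, that is, $\E[M\mid\G_1]=0$.
Finally,
\[
  \sum_{n=0}^{N-1}\xi\circ T^n=\sum_{n=0}^{N-1}M\circ T^n+w\circ T^N-w .
\]
The last two terms are bounded in $L^2$, and the martingale central limit theorem gives the result with $\sigma^2=\E M^2$.
\end{proof}

\section{Counterexamples for Sections~\ref{sec:dmh} and~\ref{sec:main}}\label{app:examples}

Each example satisfies Assumptions~1--4 of \cite{ASS} as they are worded, yet violates the conclusion of Theorem~10 there.

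\begin{example}[Frozen latent variables]\label{ex:frozen}
Take an independence sampler with an atomless proposal, bounded $f$ and bounded ratio $\pi_\theta/q$.
For chains in different states, let the latent variable choose by a fair coin between a common proposal and an independent one.
With the indexing of \cite{ASS}, a starting state can make the first alternative propose one fixed point $y^*$ at every step.
That alternative then settles at $y^*$ and never recouples.
The limit of $S_N/N$ is shifted by $W_0(f(y^*)-\pi f)$, which need not be zero.
\end{example}

\begin{example}[Pointwise moments of the meeting time]\label{ex:meeting}
Let $\X=\mathbb Z_3\times(\mathbb R/\mathbb Z)$, with points $(a,z)$, and call $a$ the type.
Take $f=\one_{\{a=0\}}$ and $g_\theta=e^{\theta s(a)}$, where $(s(0),s(1),s(2))=(-1,1,0)$, $|\theta|\le1/4$ and $\theta_0=0$.
Propose $(a+I,z^\circ)$, where $z^\circ$ is uniform and, independently, $I=1,0,-1$ with probabilities $\frac12,\frac14,\frac14$.
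Moves with $I\ne1$ are always accepted.
Moves with $I=1$ are accepted with probability $\frac12e^{\theta\Delta s}$, which is the same for $1\to2$ and $2\to0$.

For a pair $(a,z),(a',z')$, let $D=z'-z\in[0,1)$ and $J(D)=\lceil\exp(D^{-2})\rceil$.
Call the pair \emph{slow} if $D=1/j$ for an integer $j\ge2$, or else if $D>0$ and $(a,a')=(1,0)$.
Call it \emph{fast} otherwise.
\begin{itemize}[nosep]
\item In a slow pair, the second chain uses the same $I$. It proposes the position $z^\circ+1/(j-1)$ in the first case and $z^\circ+1/J(D)$ in the second.
\item In a fast pair, the second chain uses the same $z^\circ$ and $I$, except that the values $0$ and $-1$ of $I$ are exchanged when $D=0$ and $a\ne a'$.
\end{itemize}
This coupling is faithful.
A step accepted by just one chain cannot produce the types $(1,0)$, so it a.s.\ leads to a fast pair.
Hence a fast pair stays fast, and it meets within two steps with probability at least $1/8$.
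A slow pair becomes fast after a number of accepted steps that is bounded in terms of its initial state.
Thus $\tau_{x,y}$ has a geometric tail for all $x$, $y$ and $\theta$.

At $\theta=0$ the two chains always make the same decision.
An alternative starts slow precisely when a move $0\to1$ is accepted, and then $W_n=-1$.
It stays slow for at least $J(D)$ steps.
During that time $a'=a-1$, and its term is $\one_{\{a=0\}}-\one_{\{a=1\}}$.
The terms of all fast pairs up to time $2N$ have expected absolute sum $O(N)$.

About $N/12$ slow alternatives are born before time $N$.
Given the types and decisions of the main chain, their initial values of $D$ are independent and uniform, and $\P(J(D)>2N)=(\log2N)^{-1/2}$.
With probability tending to one, at least $N/(13\sqrt{\log2N})$ of them are therefore slow throughout $[N,2N]$.
Each step leads to type $0$ with probability at least $1/4$.
So, again with probability tending to one, $[N,2N]$ contains $\lfloor\frac12\log N\rfloor$ consecutive times of type $0$.
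Over that run the slow pairs raise $S_n$ by at least a constant times $N\sqrt{\log N}$.
Hence $\sup_N|S_N|/N=\infty$ a.s.
\end{example}

\begin{example}[No uniformity in the parameter]\label{ex:score}
Let $\X=[-1,1]\setminus\{0\}$, $\Theta=[-1,1]$ and $\theta_0=0$.
Choose a smooth $\psi:\mathbb R\to[0,1]$ that is supported in $[1,4]$ and has $\{\psi=1\}=[2,3]$.
Put
\[
  g_\theta(x)=|x|^{4-\frac72\psi(\theta/x)},\quad
  f(x)=\operatorname{sgn}(x)|x|^{-1/2},\quad
  V=|f|^{5/2},\quad
  q(y\mid x)=\tfrac34|y|^{1/2},
\]
and couple by common proposals.
Since $|x|^4\le g_\theta\le|x|^{1/2}$, we have $\pi_\theta\le Cq$ uniformly in $\theta$.
The sampler is then uniformly ergodic, and the meeting times have uniform geometric tails.
Moreover $qV<\infty$, and $KV\le(1-1/C)V+qV$ for every $\theta$.
The envelope $\Lambda$ is $O(1+|\log|x||/|x|)$.
It lies in every $L^2(\pi_\theta)$, because $g_\theta(x)=x^4$ near the origin for each fixed $\theta$.

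Here $s=0$, so the estimator is identically zero.
However, $\pi_\theta f$ is odd in $\theta$, and as $\theta\downarrow0$,
\[
  \int fg_\theta\,dx=\theta\int_{1/4}^1\Big[(\theta t)^{\frac72(1-\psi(1/t))}-(\theta t)^{\frac72}\Big]dt\sim\frac\theta6,\qquad
  \int g_\theta\,dx\to\frac25 .
\]
The derivative \eqref{eq:goal} therefore exists and equals $5/12$.
\end{example}

\end{document}
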